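\documentclass[11pt,a4paper]{article}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dive}{div}

\def\P{{\mathbb{P}}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}\,}
\def\dd{\mathrm{d}}
\def\EE{{\mathcal E}}
\def\LL{{\mathcal L}}
\def\RR{{\mathcal R}}
\def\uu{{\mathfrak u}}
\def\br{{\mathfrak b}}
\def\one{{\mathbf 1}}
\def\tod{{~\stackrel{d}{\to}~}}
\newcommand{\eps}{\varepsilon}

\newenvironment{proof}[1][] {\noindent {\bf Proof#1:} }{\hspace*{\fill}$\square$\medskip\par}

\begin{document}

\title{The break law of an anharmonic Brownian chain:\\
arbitrarily slow pulling, long chains, and inflection points}
\author{Claude}
\date{Autonomous unpublished manuscript}
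\maketitle

\begin{abstract}
A chain of $d+1$ Brownian particles with a convex nearest neighbour potential is held at one end and pulled at the other with speed $\eps$. The noise strength $\sigma$ tends to zero, and a link breaks when its length reaches a threshold. Aurzada, Betz and Lifshits found universal laws for the time and the position of the break when $d$ is fixed, $\eps\ll\sigma$ and $\sigma^2|\ln\eps|^3\to0$.

We prove that the links break asymptotically independently, with explicit hazard rates. No lower bound on $\eps$ is needed, and $d$ may grow as long as $\ln d\ll\sigma^{-2}$. It follows that the position law is universal for all $\eps\ll\sigma/(d\sqrt{\ln d})$, and we find the law that replaces it at this threshold. For the universal time law, the condition $\sigma^2|\ln\eps|^3\to0$ turns out to be sharp. For fixed $d$ we obtain the limit laws for every relation between $\eps$ and $\sigma$, and we also treat a break at an inflection point of the potential when $\eps\ll\sigma^{4/3}$.
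\end{abstract}

\section{Introduction}

A stretched polymer fails when one of its bonds gives way, and thermal motion makes both the moment and the place of the failure random. In the physics literature this is commonly described by letting each bond fail, independently of the others, at the Kramers rate belonging to its momentary load; see \cite{ER} for a single bond and \cite{FS} for a chain. In this paper we prove such a description for a chain of Brownian particles. We then use it to determine how far the universal break law of Aurzada, Betz and Lifshits \cite{ABL3} extends.

The model is the one of \cite{ABL3}. Given an integer $d\ge2$, a potential $U$ and independent Brownian motions $B^i$, the particle positions satisfy
\begin{equation}\label{eqn:model}
\begin{cases}
X_0^i=i, & i=0,\ldots,d;\\
X_t^0=0,\quad X_t^d=d+\eps t, & t\ge0;\\
\dd X_t^i=\big(U'(X^{i+1}_t-X^i_t)-U'(X^i_t-X^{i-1}_t)\big)\dd t+\sigma\,\dd B^i_t, & i=1,\ldots,d-1.
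\end{cases}
\end{equation}
The length of the $i$-th link is $Y^i_t:=X^i_t-X^{i-1}_t$. For a break distance $\br>1$ put
\[
\tau^i:=\inf\{t\ge0: Y^i_t\ge\br\},\qquad \tau:=\min_{1\le i\le d}\tau^i,
\]
and let the break position $J$ be the smallest $i$ with $\tau^i=\tau$. The average link length is $q_t:=1+\eps t/d$, so that $\tau\le t_\ast:=d(\br-1)/\eps$.

The rigorous study of \eqref{eqn:model} began with Allman and Betz \cite{AB}. For three particles they showed that the break changes from one-sided to symmetric at $\eps\approx\sigma$, up to logarithms. For quadratic $U$ and any fixed $d$, limit laws were obtained in \cite{ABL1} (see also \cite{ABL2}) in three regimes: $\sigma\ll\eps$; $\eps\ll\sigma$ with $\sigma^2|\ln\eps|\to0$; and $\sigma^2|\ln\eps|\to\infty$. The two transitions between them were left open. In the last two regimes,
\begin{equation}\label{eqn:positions}
\P(J=i)\to\frac{n_i}{2(d-1)},\qquad\text{where } n_1=n_d:=1,\quad n_i:=2\ \text{ for }1<i<d,
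\end{equation}
as Lee \cite{Lee} had predicted for $\eps=0$.

The result closest to ours, and to our knowledge the strongest one for a non-quadratic potential, is the main theorem of \cite{ABL3}. It assumes that $d$ is fixed, that $U\in C^3$ with $U''>0$ on $[1,\br]$, and that
\begin{equation}\label{eqn:old}
\eps/\sigma\to0,\qquad \sigma^2|\ln\eps|^3\to0.
\end{equation}
It gives \eqref{eqn:positions} and Gumbel laws for the break times which involve $U$ only through $\uu:=U''(\br)$. That paper names two further problems. One is to let $d$ grow. A scaling limit of long harmonic chains was later found in \cite{ABL4}, but in a scaling which is not suited to rupture. The other is a break at an inflection point, $U''(\br)=0$. There, Allman, Betz and Hairer \cite{ABH} analysed a normal form for three particles and located the threshold at $\eps\approx\sigma^{4/3}$, up to logarithms.

We remove the second condition in \eqref{eqn:old} and address both problems. One consequence is that the two parts of the universal law have different ranges. The time law is in general lost as soon as $\sigma^2|\ln\eps|^3\not\to0$. The position law survives arbitrarily slow pulling, although the break is then a large deviation whose rate depends on the details of $U$.

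The proof in \cite{ABL3} compares the chain with a Gaussian process, which cannot work beyond \eqref{eqn:old}. We instead test the backward equation for the survival probability against an explicit function with a boundary layer. Boundary layers of this type go back to Matkowsky and Schuss \cite{MS}. For a fixed smooth domain and a time-independent drift, sharp exit laws are known; see \cite{Day,DLLN,Nec}, and see \cite{Ber} for a periodically forced double well. Here the domain is a shrinking simplex of growing dimension. To follow it we use local Gibbs measures driven by a discrete hydrodynamic equation, an idea taken from the relative entropy method \cite{Yau,JM}. The spectral gap of order $d^{-2}$, named in \cite{ABL3} as the obstacle for long chains, is avoided in the computation of the rates by averaging over a short block around the breaking link, as in the one-block estimates of hydrodynamics.

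Some questions remain open. For $d\to\infty$ our results cover the threshold $\eps\asymp\sigma/(d\sqrt{\ln d})$ and a range above it, but not $\eps\gtrsim\sigma/d$. At an inflection point we keep $d$ fixed, assume $\eps\ll\sigma^{4/3}$, and study the first time a link reaches that point. We do not decide whether the chain then actually separates.

\section{Main results}

Throughout, $U$ and $\br$ are fixed, $\sigma\to0$, and $\eps\ge0$ and $d\ge2$ may depend on $\sigma$. It is convenient to start from a global hypothesis; Proposition~\ref{prop:local} will replace it by local ones.\\[2mm]
\noindent{\bf Assumption G.} $U\in C^3(\R)$, there are constants with $0<\kappa_-\le U''\le\kappa_+$, and $U'''$ is bounded and uniformly continuous.\\[2mm]
We consider the regime
\begin{equation}\label{eqn:regime}
\eps d/\sigma\to0\qquad\text{and}\qquad(\sigma^2+\eps d)\ln d\to0 .
\end{equation}
For fixed $d$ this just says $\eps/\sigma\to0$.

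If the average link length is $q<\br$, the cheapest way to stretch one link to $\br$ is to shorten all others equally. Accordingly, we define the following functions of $q$:
\begin{equation}\label{eqn:parameters}
\begin{array}{l}
\delta:=\br-q,\qquad p:=q-\dfrac{\delta}{d-1},\qquad F:=U'(\br)-U'(p),\\[3mm]
\beta(q):=\dfrac{2}{\sigma^2}\big(U(\br)+(d-1)U(p)-d\,U(q)\big),\\[3mm]
\lambda(q):=F\,\sqrt{\dfrac{d\,U''(q)}{(d-1)\pi\sigma^2}}\ \Big(\dfrac{U''(q)}{U''(p)}\Big)^{(d-2)/2}e^{-\beta(q)}.
\end{array}
\end{equation}
The barrier $\beta$ is strictly decreasing. Pulling also loads the links unevenly, which is recorded by
\begin{equation}\label{eqn:rates}
\omega_i:=\frac{i(i-1)}{2d}-\frac{d^2-1}{6d},\qquad
\lambda_i(t):=n_i\,\lambda(q_t)\exp\Big(\frac{2\eps d\,\omega_i(\br-q_t)}{(d-1)\sigma^2}\Big).
\end{equation}

\begin{thm}\label{thm:main}
Under Assumption G and \eqref{eqn:regime},
\begin{equation}\label{eqn:main}
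\sup_{0\le t_1,\ldots,t_d<t_\ast}\Big|\P\big(\tau^i>t_i\text{ for all }i\big)-\exp\Big(-\sum_{i=1}^d\int_0^{t_i}\lambda_i(t)\,\dd t\Big)\Big|\to0 .
\end{equation}
\end{thm}

The case $\eps=0$, $t_\ast=\infty$ is included. The break position is governed by the parameter
\[
\alpha:=\frac{\eps d\sqrt{\ln d}}{\sigma}.
\]
Note that $\alpha\to0$ and $\sigma^2\ln d\to0$ together imply \eqref{eqn:regime}.

\begin{thm}\label{thm:position}
Let Assumption G and \eqref{eqn:regime} hold, and let $\uu=U''(\br)$.
\begin{itemize}
\item[(a)] If $\alpha\to0$, then $\sum_{i=1}^d\big|\P(J=i)-\frac{n_i}{2(d-1)}\big|\to0$.
\item[(b)] If $\alpha\to\alpha_0\in(0,\infty)$, then $J/d$ converges in distribution to the law on $[0,1]$ with density proportional to $\exp(\alpha_0\sqrt{3/\uu}\;x^2)$.
\item[(c)] If $\alpha\to\infty$, then $J/d\to1$ in probability.
\end{itemize}
\end{thm}

To describe the break time for $\eps>0$, put
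\[
K(q):=\frac{(d-1)\,\sigma\lambda(q)e^{\beta(q)}}{U'(q)-U'(p)},\qquad
\bar\beta:=\min\{\ln(\sigma d^2/\eps),\,\beta(1)\},
\]
and define $\bar q\in[1,\br)$ by $\beta(\bar q)=\bar\beta$. The function $K$ does not depend on $\sigma$. We write $\xi$ for a standard exponential variable and $\chi=-\ln\xi$ for a standard Gumbel variable.

\begin{thm}\label{thm:time}
Let Assumption G hold, and let $\eps>0$, $\alpha\to0$ and $\sigma^2\ln d\to0$. Then
\begin{equation}\label{eqn:time}
\frac{\sigma}{\eps}\,K(\bar q)\big(e^{-\beta(q_\tau)}-e^{-\beta(1)}\big)\tod\xi,
\end{equation}
and the left hand side is asymptotically independent of $J$. If moreover $\sigma^2|\ln\eps|\to0$, then, with $\Psi:=\ln\big(\frac\sigma\eps\sqrt{d^3(d-1)\uu/\pi}\big)$, we have $\beta(q_\tau)-\Psi\tod\chi$ and
\begin{equation}\label{eqn:cubic}
\frac{\uu\,\eps^2(t_\ast-\tau)^2}{d(d-1)\sigma^2}-\Psi
-\frac{2d-1}{3\sqrt{d(d-1)}}\cdot\frac{U'''(\br)+o_P(1)}{\uu^{3/2}}\;\sigma\Psi^{3/2}\tod\chi .
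\end{equation}
For fixed $d$, these limit laws also hold for each $\tau^i$, with $K$ and $e^\Psi$ multiplied by $\frac{n_i}{2(d-1)}$, and the $d$ limits are independent.
\end{thm}

{\bf Remark.} Formula \eqref{eqn:time} gives a Gumbel, a Gompertz or an exponential law according as $\frac\sigma\eps K(\bar q)e^{-\beta(1)}$ tends to zero, to a positive constant, or to infinity. For fixed $d$ and under \eqref{eqn:old}, the third term in \eqref{eqn:cubic} vanishes, and solving for $t_\ast-\tau$ gives the Gumbel law of \cite{ABL3}. Now let $U'''(\br)\ne0$ and $\sigma^2|\ln\eps|\to0$. If $\sigma^2|\ln\eps|^3$ has a positive finite limit, that law is shifted by a non-zero constant. If $\sigma^2|\ln\eps|^3\to\infty$, the variable normalized as in \cite{ABL3} diverges. Thus the exponent $3$ in \eqref{eqn:old} is optimal for the time law.\\[2mm]
The next statement shows that Theorems~\ref{thm:main}--\ref{thm:time} contain the theorem of \cite{ABL3} under its own hypothesis on $U$, which is the following.\\[2mm]
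\noindent{\bf Assumption P.} $U\in C^3$ and $U''>0$ on $[1,\br]$.

\begin{prop}\label{prop:local}
Let Assumption P and \eqref{eqn:regime} hold, and let $\widetilde U$ satisfy Assumption G. Drive the chains with potentials $U$ and $\widetilde U$ by the same noise.
\begin{itemize}
\item[(a)] If $\widetilde U=U$ near $[1,\br]$ and $\sigma^2|\ln\eps|\to0$, the two chains agree up to time $t_\ast$ with probability tending to one.
\item[(b)] Put $D(x):=U(x)-U(1)-U'(1)(x-1)$. If $\widetilde U=U$ on $[a,\br]$, where $a<2-\br$ and $D(a)>D(\br)+D(2-\br)$, they agree up to time $\tau$ with probability tending to one.
\end{itemize}
\end{prop}

Some information about $U$ below $1$ is unavoidable for very slow pulling, because $p<1$ when $q=1$. We now turn to inflection points. Before the break, all link lengths lie in $[d-(d-1)\br,\br)$.

\begin{thm}\label{thm:inflection}
Fix $d$. Let $U\in C^3$ with $U''>0$ on $[d-(d-1)\br,\br)$ and $U''(\br)=0>U'''(\br)$. If $0<\eps\ll\sigma^{4/3}$, then \eqref{eqn:positions} holds, and so does \eqref{eqn:time} with $\bar\beta:=\min\{\ln(\sigma^{4/3}/\eps),\beta(1)\}$.

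If moreover $\sigma^2|\ln\eps|\to0$, then $\bar\beta=\ln(\sigma^{4/3}/\eps)$, $\beta(q_\tau)-\ln(\sigma K(\bar q)/\eps)\tod\chi$, and
\begin{equation}\label{eqn:inflection}
t_\ast-\tau=\frac{1+o_P(1)}{\eps}\Big(\frac{3d^2(d-1)^2\,\sigma^2\ln(\sigma^{4/3}/\eps)}{(2d-1)\,|U'''(\br)|}\Big)^{1/3}.
\end{equation}
In this case, these two statements and \eqref{eqn:positions} need $U''>0$ only on $[1,\br)$.
\end{thm}

The last theorem covers the speeds which, for fixed $d$, are excluded by \eqref{eqn:regime}. Let $G$ be the $d\times(d-1)$ matrix with $(Gx)_i=x_i-x_{i-1}$, where $x_0=x_d=0$. Then $L:=GG^\top$ is the Laplacian of the path $\{1,\ldots,d\}$, and $L_{ii}=n_i$. Let $(V_s)_{s\in\R}$ be the stationary solution of $\dd V=-\uu LV\dd s+G\,\dd B$ with $\sum_iV^i=0$.

\begin{thm}\label{thm:fast}
Fix $d$, let Assumption P hold, and let $\eps\to0$, $\sigma/\eps\to\varrho\in[0,\infty)$. Then
\[
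(\tau^i-t_\ast)_{i\le d}\tod(\vartheta^i)_{i\le d},\qquad
\vartheta^i:=\inf\{s\in\R: s/d+\omega_i/\uu+\varrho V^i_s\ge0\},
\]
and $J$ converges in distribution to the a.s.\ unique index $J_\varrho$ of the smallest $\vartheta^i$. We have $J_0=d$, and $\P(J_\varrho=d)>\P(J_\varrho=1)$ for all $\varrho$.
\end{thm}

In particular, for fixed $d$, under Assumption G and as $\eps,\sigma\to0$, the law \eqref{eqn:positions} holds if and only if $\eps/\sigma\to0$.

The paper is organized as follows. Section~\ref{sec:gaps} introduces the local equilibrium measures. Section~\ref{sec:criterion} gives a criterion for \eqref{eqn:main} when the chain starts from such a measure. Theorems~\ref{thm:main}--\ref{thm:time} and Proposition~\ref{prop:local} are proved in Section~\ref{sec:convex}, Theorem~\ref{thm:inflection} in Section~\ref{sec:inflection}, and Theorem~\ref{thm:fast} in Section~\ref{sec:fast}. The proofs of three technical lemmas are postponed to Section~\ref{sec:technical}.

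Constants $c,C>0$ depend only on $U$ and $\br$, and also on $d$ where $d$ is declared fixed. We write $a\asymp b$ for $cb\le a\le Cb$, and $\osc z:=\max_iz_i-\min_iz_i$.

\section{The link lengths and their local equilibrium}\label{sec:gaps}

In this section and the next, $U$ is convex and $U''$ is bounded and Lipschitz. Let $e_1,\ldots,e_d$ be the standard basis of $\R^d$ and $\one:=\sum_ie_i$. With $U'$ acting coordinatewise,
\begin{equation}\label{eqn:gaps}
\dd Y_t=\big(\eps e_d-LU'(Y_t)\big)\dd t+\sigma G\,\dd B_t .
\end{equation}
We allow random initial conditions with a given average length $q_0\in[1,\br)$. Then $q_t=q_0+\eps t/d$, $t_\ast=d(\br-q_0)/\eps$, and $Y_t$ lies on the hyperplane $\Sigma_t:=\{y:\sum_iy_i=dq_t\}$. The smallest positive eigenvalue of $L$ is at least $4/d^2$, and
\[
\sum_i\omega_i=0,\qquad L\omega=e_d-\one/d .
\]

\subsubsection*{Comparison of solutions}
Let $Y,Y'$ be driven by the same noise, with speeds $\eps\le\eps'$. The difference $z=Y'-Y$ solves $\dot z=-L\diag(a_t)z+(\eps'-\eps)e_d$ with $a_t\ge0$. The off-diagonal entries of $-L\diag(a_t)$ are non-negative, so that, coordinatewise,
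\begin{equation}\label{eqn:order}
Y_0\le Y_0'\quad\Longrightarrow\quad Y_t\le Y'_t\ \text{ for all }t.
\end{equation}
If the speeds and total lengths agree, then $\frac{\dd}{\dd t}|X-X'|^2=-2(Y-Y')\cdot(U'(Y)-U'(Y'))\le0$. Under Assumption G this gives
\begin{equation}\label{eqn:contraction}
|X_t-X'_t|\le e^{-4\kappa_-t/d^2}|X_0-X_0'| .
\end{equation}
Under Assumption G and for fixed $d$, the vector $x_t:=(X^i_t-iq_t)_i$ likewise satisfies $\dd|x|^2\le(-c|x|^2+C(\eps^2+\sigma^2))\dd t+2\sigma x\cdot\dd B$. By Gronwall's and Doob's inequalities,
\begin{equation}\label{eqn:moment}
\sup_{t\ge0}\,\E\sup_{t\le s\le t+1}|Y_s-q_s\one|^2\le C\big(\eps^2+\sigma^2+\E|Y_0-q_0\one|^2\big).
\end{equation}

\subsubsection*{Local equilibrium}
Let $f=f(t)\in\R^d$ be a $C^1$ function, which we call a force profile. Let $\mu_t$ be the probability measure on $\Sigma_t$ with density proportional to
\begin{equation}\label{eqn:mu}
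\exp\Big(-\frac2{\sigma^2}\sum_{i=1}^d\big(U(y_i)-f_iy_i\big)\Big).
\end{equation}
Put $v:=\eps e_d-Lf$. The space-time generator of \eqref{eqn:gaps} is $D_t+\LL_t$, where
\[
D_t:=\partial_t+v\cdot\nabla,\qquad
\LL_t:=\frac{\sigma^2}2\sum_{i,j}L_{ij}\partial_i\partial_j-L\big(U'(y)-f\big)\cdot\nabla .
\]
Since $\sum_iv_i=\eps$, the derivative $D_t$ acts along the moving hyperplane. The operator $\LL_t$ is symmetric in $L^2(\mu_t)$, with Dirichlet form
\[
\EE_t(h,g):=\frac{\sigma^2}2\sum_{j=1}^{d-1}\mu_t\big((\partial_{j+1}h-\partial_jh)(\partial_{j+1}g-\partial_jg)\big),\qquad\EE_t(h):=\EE_t(h,h).
\]
We often omit $t$. Let $\rho_i$ be the density of $y_i$ under $\mu$, and let $\nu_i:=\mu(\,\cdot\mid y_i=\br)$. With $F$ from \eqref{eqn:parameters} at $q=q_t$, and for $A\subset\{1,\ldots,d\}$, define
\[
\theta:=\frac{2F}{\sigma^2},\qquad g_i(y):=\min\{1,e^{-\theta(\br-y_i)}\},\qquad\varphi_A:=\prod_{i\in A}(1-g_i).
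\]
The function $\varphi_A$ vanishes as soon as a link in $A$ has length at least $\br$.

We use two classical facts about log-concave measures.
\begin{itemize}
\item[(BE)] (Bakry--\'Emery; see \cite{BGL}.) If a probability measure on an affine subspace has density $e^{-\Phi}$ with $\Phi''\ge s^{-2}$, then $\var h\le s^2\,\E|\nabla h|^2$, with the tangential gradient. For $1$-Lipschitz $h$ we have $\P(|h-\E h|>r)\le2e^{-r^2/(2s^2)}$.
\item[(E)] (Efron \cite{Efr}.) If $y_1,\ldots,y_n$ are independent with log-concave densities and $\Phi$ is non-decreasing in each coordinate, then $\E[\Phi(y)\mid\sum_jy_j=S]$ is non-decreasing in $S$.
\end{itemize}
Under Assumption G, (BE) applies with $s^2=\sigma^2/(2\kappa_-)$ to $\mu$, and to $\mu$ conditioned on any set of coordinates. If $I$ is an interval of $\ell$ indices, the spectral gap of the path therefore yields
\begin{equation}\label{eqn:poincare}
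\mu\big(\var(h\mid y_j,\,j\notin I)\big)\le C\ell^2\,\frac{\sigma^2}2\sum_{j,\,j+1\in I}\mu\big((\partial_{j+1}h-\partial_jh)^2\big).
\end{equation}

\section{Break times for a chain started in local equilibrium}\label{sec:criterion}

Write $\Lambda_A:=\sum_{i\in A}\lambda_i$. Below, $\phi$ is any bounded, locally Lipschitz function of $(t,y)$ whose derivatives grow at most polynomially in $y$, and $h$ is any $C^1$ function on $\Sigma_t$ with $0\le h\le1$ and bounded gradient.

\begin{prop}\label{prop:criterion}
Let $Y_0$ have the law $\mu_0$. Suppose that there is $T=T(\sigma)\le t_\ast$ such that the following holds, uniformly in $t<T$, $i$, $A$, $\phi$ and $h$.
\begin{itemize}
\item[(C1)] $\big|\frac{\dd}{\dd t}\mu_t(\phi)-\mu_t(D_t\phi)\big|\le r_t\,\EE_t(\phi)^{1/2}$ for a.e.\ $t$, where $\int_0^Tr_t^2\,\dd t\to0$.
\item[(C2)] $\EE(\varphi_A)\le C\Lambda_A$, and
\[
\Big|\EE(h,\varphi_A)-\sum_{i\in A}\lambda_i\big(\mu(h)-\nu_i(h)\big)\Big|\le o(1)\Big(\Lambda_A+\sqrt{\Lambda_A\EE(h)}\Big).
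\]
\item[(C3)] $\mu(|D_tg_i|)=o(\lambda_i)$ and $\sum_i\sup_{t<T}\mu_t(g_i)\to0$.
\item[(C4)] $\min_i\int_0^T\lambda_i\,\dd t\to\infty$.
\end{itemize}
Then \eqref{eqn:main} holds.
\end{prop}

\begin{proof}
{\it Step 1: Reduction.} It suffices to prove \eqref{eqn:main} over those $(t_i)$ with $\sum_i\int_0^{t_i}\lambda_i\le R$, for each fixed $R$. Indeed, if the sum exceeds $R$, we decrease the $t_i$ until it equals $R$; by monotonicity, both terms in \eqref{eqn:main} are then at most $e^{-R}+o(1)$. By (C4) we may now assume $\bar t:=\max_it_i<T$. Put $A_t:=\{i:t_i>t\}$, $\Lambda(t):=\Lambda_{A_t}(t)$ and $\varphi:=\varphi_{A_t}$, so that $\int_0^{\bar t}\Lambda\le R$.

{\it Step 2: Soft killing.} Let $W$ be smooth and bounded with bounded derivatives, zero on $(-\infty,\br]$ and positive on $(\br,\infty)$. Put $W_t(y):=\sum_{i\in A_t}W(y_i)$ and, for $k>0$,
\[
h(t,y):=\E\Big[\exp\Big(-k\int_t^{\bar t}W_s(Y_s)\,\dd s\Big)\,\Big|\,Y_t=y\Big].
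\]
The mobile particles form a non-degenerate diffusion with $C^{1,1}$ drift. Hence $h$ has bounded gradient and, away from the times $t_i$, is a classical solution of
\begin{equation}\label{eqn:backward}
D_th+\LL_th=kW_th,\qquad h(\bar t,\cdot)=1 .
\end{equation}
Each $Y^i$ is a Brownian motion with drift, so it exceeds $\br$ immediately after reaching it. Therefore, as $k\to\infty$, we have $h(t,y)\to0$ if $y_i=\br$ for some $i\in A_t$. For the same reason $\mu_0(h)$ tends to $\P(\tau^i>t_i\text{ for all }i)$, up to an error of at most $\sum_i\mu_0(g_i)=o(1)$ coming from links that start above $\br$.

{\it Step 3: Energy bound.} By \eqref{eqn:backward}, by (C1) and since $\EE(h^2)\le4\EE(h)$,
\[
\frac{\dd}{\dd t}\mu_t(h^2)\ge2\EE_t(h)-2r_t\EE_t(h)^{1/2}\ge\EE_t(h)-r_t^2 .
\]
Thus $\int_0^{\bar t}\EE_t(h)\,\dd t\le1+o(1)$, uniformly in $k$.

{\it Step 4: The equation for the survival probability.} Put $a(t):=\mu_t(h\varphi)$. Since $W_t\varphi=0$, equation \eqref{eqn:backward} gives $\mu(\varphi D_th)=\EE(h,\varphi)$. We also have
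\[
|D_t\varphi|\le\sum_{i\in A_t}|D_tg_i|,\qquad |a-\mu(h)|\le\sum_i\mu(g_i),\qquad \EE(h\varphi)^{1/2}\le\EE(h)^{1/2}+\EE(\varphi)^{1/2}.
\]
Hence (C1)--(C3) show that, between the times $t_i$, $\dot a=\Lambda a+e$ with
\[
|e|\le o(1)\big(\Lambda+\sqrt{\Lambda\EE(h)}\big)+r_t\big(\EE(h)^{1/2}+C\Lambda^{1/2}\big)+\sum_{i\in A_t}\lambda_i\nu_i(h).
\]
By Step 3 and the Cauchy--Schwarz inequality, the first two terms have integral $o(1)$, uniformly in $k$. By Step 2 and dominated convergence, the integral of the third vanishes as $k\to\infty$. The jumps of $a$ add up to at most $\sum_i\mu_{t_i}(g_i)=o(1)$, and $a(\bar t)=1$. Solving the linear equation backwards in time gives
\[
\limsup_{k\to\infty}\Big|a(0)-\exp\Big(-\int_0^{\bar t}\Lambda\,\dd t\Big)\Big|=o(1).
\]
Since $a(0)=\mu_0(h)+o(1)$, the claim follows from Step 2.
\end{proof}

Condition (C2) will be checked by the following lemma, which concerns a fixed time. Put
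\[
\lambda_i^\circ:=n_iF\rho_i(\br),\qquad\Lambda^\circ_A:=\sum_{i\in A}\lambda_i^\circ,\qquad
\Xi_i:=n_iF-\big(L(U'(y)-f)\big)_i .
\]

\begin{lem}\label{lem:flux}
Let $U$ be convex and let $u\ge2$ be a number with $F\asymp\sigma u$. Suppose that for all $i$:
\begin{itemize}
\item[(a)] $\rho_i(\br-s)\le C\rho_i(\br)\,e^{\theta s-|s|/\sigma}$ for $s\in\R$;
\item[(b)] $\mu(\Xi_i^2\mid y_i=\br-s)\le C\sigma^2(1+s/\sigma)^4$ for $s\ge0$;
\item[(c)] there are intervals $I_i$, containing $i$ and its neighbours, such that for all $h$ the functions $h_i:=\mu(h\mid y_j,\,j\notin I_i)$ satisfy
\[
\sum_i\mu\big((h-h_i)^2\big)\le Cu^9\EE(h),\qquad|\nu_i(h_i)-\mu(h)|\le Cu^{-1/2}.
\]
\end{itemize}
Then
\begin{equation}\label{eqn:gbounds}
\mu(g_i)\le C\sigma\rho_i(\br),\qquad\mu\big((\br-y_i)_+\,g_i\big)\le C\sigma^2\rho_i(\br),\qquad\EE(\varphi_A)\le C\Lambda_A^\circ,
\end{equation}
and, with $\iota:=u^{-1}+\sum_j\mu(g_j)$,
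\begin{equation}\label{eqn:flux}
\Big|\EE(h,\varphi_A)-\sum_{i\in A}\lambda^\circ_i\big(\mu(h)-\nu_i(h)\big)\Big|
\le C\sqrt\iota\,\Big(\Lambda_A^\circ+\sqrt{\Lambda_A^\circ\EE(h)}\Big).
\end{equation}
\end{lem}

The proof is given in Section~\ref{sec:flux}.

\section{Break times for a uniformly convex potential}\label{sec:convex}

In this section Assumption G and \eqref{eqn:regime} are in force, and $u:=\delta/\sigma$. We need two lemmas, proved in Sections~\ref{sec:profile} and~\ref{sec:marginals}.

\begin{lem}\label{lem:profile}
There is a force profile such that, uniformly in $t$ and $i$,
\begin{equation}\label{eqn:profile}
v_i=\eps/d+O(\eps^2),\qquad\osc(f-\eps\omega)=O(\eps^2d^2),
\end{equation}
and the inequality in (C1) holds with $r_t=C\eps$.
\end{lem}

\begin{lem}\label{lem:marginals}
For this profile, uniformly in $i$ and in all $t$ with $u\ge2$, we have $\lambda_i^\circ=(1+o(1))\lambda_i$ and $\mu(|y_i-q|>r\sigma)\le Ce^{-cr^2}$ for $r>0$. Moreover, conditions (a)--(c) of Lemma~\ref{lem:flux} hold.
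\end{lem}

The following estimates are uniform in $d$. They follow from Taylor's formula, from $q-p=\delta/(d-1)$ and from $\beta'(q)=-2d\sigma^{-2}(U'(q)-U'(p))$:
\begin{equation}\label{eqn:orders}
F\asymp\sigma u,\qquad\beta\asymp u^2,\qquad-\beta'\asymp\beta/\delta,\qquad\lambda\asymp ue^{-\beta},\qquad K\asymp d^2 .
\end{equation}
The exponent in \eqref{eqn:rates} is $O(u\,\eps d/\sigma)=o(u)$. In particular, $\ln\lambda_i=-(1+o(1))\beta$ as $u\to\infty$.
\medskip

\begin{proof}[ of Theorem~\ref{thm:main}]
{\it Step 1: Start in local equilibrium.} Let $q_0\in\{1,(1+\br)/2\}$ and $Y_0\sim\mu_0$. We verify the conditions of Proposition~\ref{prop:criterion}. Put
\[
N:=\sigma d/\eps,\qquad\beta_\ast:=\tfrac34\min\{\ln N,\beta(q_0)\},
\]
and define $T$ by $\beta(q_T)=\beta_\ast$; if $\eps=0$, let $T=\infty$. By \eqref{eqn:regime} we have $N/d^2\to\infty$ and $\ln d=o(\beta(q_0))$. Hence $\beta_\ast\to\infty$ and eventually $\ln d\le\frac23\beta_\ast$. So $u\to\infty$ uniformly in $t<T$, and
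\begin{equation}\label{eqn:smallrate}
\sum_i\sup_{t<T}\lambda_i(t)\le d\,e^{-(1+o(1))\beta_\ast}\to0 .
\end{equation}
Condition (C1) holds by Lemma~\ref{lem:profile}, since $\eps^2T\le C\eps d$. Next, $|\dot\theta|\le C\theta\eps/(d\delta)$, and $D_tg_i=0$ for $y_i>\br$, while for $y_i<\br$
\begin{equation}\label{eqn:Dg}
|D_tg_i|\le\big(|\dot\theta|(\br-y_i)+\theta|v_i|\big)g_i .
\end{equation}
By \eqref{eqn:gbounds} we get $\mu(|D_tg_i|)\le C\eps\lambda_i/(d\sigma)$ and $\mu(g_i)\le C\lambda_i/u$. With \eqref{eqn:smallrate} this is (C3), and then Lemmas~\ref{lem:flux} and~\ref{lem:marginals} give (C2).

Condition (C4) is trivial for $\eps=0$. For $\eps>0$, by \eqref{eqn:orders} the barrier needs a time of at least $cN$ to fall from $\frac76\beta_\ast$ to $\beta_\ast$. During this time $\lambda_i\ge N^{-7/8-o(1)}$, which gives (C4). Thus \eqref{eqn:main} holds for this initial law.

{\it Step 2: No early break.} Let $T_0:=C_0d^2\ln(d/\sigma)$ with a large constant $C_0$. By \eqref{eqn:regime}, $\eps T_0/d\to0$. For both values of $q_0$ we therefore have
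\[
\sum_i\int_0^{T_0+1}\lambda_i\,\dd t\le d(T_0+1)e^{-c/\sigma^2}\to0 .
\]
By Step 1, neither of the two chains started in local equilibrium breaks before $T_0+1$, with probability tending to one. For $q_0=(1+\br)/2$, Lemma~\ref{lem:marginals} shows that all initial lengths exceed $1$ with probability at least $1-Cde^{-c/\sigma^2}$. By \eqref{eqn:order}, the chain \eqref{eqn:model} does not break before $T_0+1$ either.

{\it Step 3: Loss of memory.} Let $X$ solve \eqref{eqn:model}, and let $X'$ start from $\mu_0$ with $q_0=1$ and use the same noise. Then $\E|X_0-X_0'|\le C\sigma d^{3/2}$. By \eqref{eqn:contraction}, $\Delta:=|X_{T_0}-X'_{T_0}|$ satisfies $\E\Delta=o(\sigma)$ if $C_0$ is large.

We now use coupling by change of measure, as in \cite{ATW}. From time $T_0$ on, give $X'$ an extra drift of size $\Delta$ towards $X$, until the two meet. By convexity they meet by time $T_0+1$. By Girsanov's theorem and Pinsker's inequality, the extra drift changes the law of $X'$ by at most $\E\Delta/(2\sigma)$ in total variation. Hence the laws of the two chains on $[T_0+1,\infty)$ are at distance $o(1)$. Together with Step 2, this transfers \eqref{eqn:main} from $X'$ to $X$.
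\end{proof}

\begin{proof}[ of Theorems~\ref{thm:position} and~\ref{thm:time}]
{\it Step 1: Joint law of $\tau$ and $J$.} Put $H_A(t):=\int_0^t\Lambda_A$, $H:=H_{\{1,\ldots,d\}}$ and $\tau^A:=\min_{i\in A}\tau^i$. For $s<s'$, the event $\{s<\tau\le s',\,J\in A\}$ lies between the events
\[
\{s<\tau^A\le s',\ \tau^{A^c}>s'\}\qquad\text{and}\qquad\{s<\tau^A\le s',\ \tau^{A^c}>s\}.
\]
If $H(s')-H(s)\le\eta$, then by Theorem~\ref{thm:main} both have probability $(1+O(\eta))\int_s^{s'}e^{-H}\dd H_A+o(1)$. Sum over a partition of $\{H\le R\}$ into $O(R/\eta)$ such intervals, and then let $\eta\to0$ and $R\to\infty$. We obtain, uniformly in $A$ and $t$,
\begin{equation}\label{eqn:joint}
\P(\tau\le t,\,J\in A)=\int_0^te^{-H}\,\dd H_A+o(1).
\end{equation}
In particular $H(\tau)\tod\xi$. For $\eps=0$ this already proves Theorem~\ref{thm:position}, so let $\eps>0$.

{\it Step 2: The relevant window.} The definition of $K$ is equivalent to
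\begin{equation}\label{eqn:substitution}
2(d-1)\lambda(q_t)\,\dd t=\frac\sigma\eps\,K(q_t)\,e^{-\beta(q_t)}\,|\dd\beta(q_t)| .
\end{equation}
By \eqref{eqn:orders},
\[
H(t)=\frac{\sigma d^2}{\eps}\int_{\beta(q_t)}^{\beta(1)}e^{-x+O(1)+o(\sqrt x)}\,\dd x .
\]
For fixed $\eta\in(0,1)$, the range $x\ge(1+\eta)\bar\beta$ contributes $o(1)$, while the contribution of $(1-\eta)\bar\beta\le x\le\bar\beta$ tends to infinity. This remains true if $\eta\to0$ slowly enough. So in \eqref{eqn:joint} we may restrict to a window of times on which $\beta(q_t)\sim\bar\beta$, and hence $\br-q_t\sim\br-\bar q$, uniformly.

{\it Step 3: The position.} As a function of $i$, the rate $\lambda_i(t)$ is proportional to
\[
n_i\exp\Big(\frac{\eps d\,u}{\sigma}\cdot\frac{i(i-1)}{d(d-1)}\Big).
\]
On the window, $u^2\asymp\bar\beta\le3\ln d+\ln(\sigma/(\eps d))$. If $\alpha\to0$, then $\eps du/\sigma\to0$ there, so $\lambda_i\sim n_i\lambda$ uniformly. Now \eqref{eqn:joint} gives (a), and also the asymptotic independence of $H(\tau)$ and $J$.

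If $\alpha$ is bounded below, then \eqref{eqn:regime} forces $d\to\infty$, and $1\le\sigma/(\eps d)\le C\sqrt{\ln d}$. Hence $\bar\beta\sim3\ln d=o(\sigma^{-2})$. On the window, then, $\delta\to0$, $\beta\sim\uu u^2$ and $\eps du/\sigma\sim\alpha\sqrt{3/\uu}$. This gives (b) and (c).

{\it Step 4: The time.} Let $\alpha\to0$. We have
\[
K(q)=\sqrt{\frac{d^3(d-1)U''(q)}{\pi}}\;\frac{\langle U''\rangle_{[p,\br]}}{\langle U''\rangle_{[p,q]}}\;
\exp\Big(\frac{(d-2)\,\delta}{2(d-1)}\,\langle U'''/U''\rangle_{[p,q]}\Big),
\]
where $\langle\cdot\rangle$ denotes the average over an interval. So the functions $\ln K$ are equicontinuous on $[1,\br]$, uniformly in $d$, and $K(q_t)\sim K(\bar q)$ on the window. There, by \eqref{eqn:substitution},
\[
H(t)=(1+o(1))\,\frac\sigma\eps K(\bar q)\big(e^{-\beta(q_t)}-e^{-\beta(1)}\big)+o(1),
\]
and \eqref{eqn:time} follows.

If $\sigma^2|\ln\eps|\to0$, then $\bar q\to\br$, $\sigma K(\bar q)/\eps\sim e^\Psi$ and $\beta(1)-\Psi\to\infty$. Hence $\beta(q_\tau)-\Psi\tod\chi$. As $\delta\to0$, uniformly in $d$,
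\begin{equation}\label{eqn:taylor}
\sigma^2\beta(q)=\frac{d\,\uu}{d-1}\,\delta^2-\frac{d(2d-1)}{3(d-1)^2}\big(U'''(\br)+o(1)\big)\delta^3 .
\end{equation}
At $q=q_\tau$ we have $\delta=\eps(t_\ast-\tau)/d$ and $\delta^2=(1+o_P(1))\frac{d-1}{d\,\uu}\sigma^2\Psi$. Inserting the first expression into the quadratic term and the second into the cubic term gives \eqref{eqn:cubic}. For fixed $d$, Theorem~\ref{thm:main} says that the variables $H_{\{i\}}(\tau^i)$ converge to independent exponentials, and the same argument applies to each of them.
\end{proof}

\begin{proof}[ of Proposition~\ref{prop:local}]
Let $Y$ be the chain with potential $\widetilde U$, and let $Y^\circ$ be the same chain with $\eps=0$. By \eqref{eqn:order}, $Y\ge Y^\circ$. The process $2\cdot\one-Y^\circ$ is an unpulled chain with potential $\widetilde U(2-\cdot)$. Apply Theorem~\ref{thm:main} to it with break distance $2-a$, where $a<1$. The barrier is at least $2\widetilde D(a)/\sigma^2$, where $\widetilde D$ is defined like $D$ but from $\widetilde U$. Therefore, for each $\eta>0$,
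\begin{equation}\label{eqn:lower}
\P\Big(\min_iY^i_t\le a\text{ for some }t\le e^{2(\widetilde D(a)-\eta)/\sigma^2}\Big)\to0 .
\end{equation}
In case (a), $t_\ast=e^{o(\sigma^{-2})}$. By \eqref{eqn:lower} with $a$ close to $1$, and by Theorem~\ref{thm:main} with a break distance slightly above $\br$, all lengths stay in the region where $U=\widetilde U$ up to time $t_\ast$.

In case (b), convexity gives $\sigma^2\beta(1)/2\le D(\br)+D(2-\br)$. By Theorem~\ref{thm:main}, $Y^\circ$ and hence $Y$ break before time $\exp(2(D(\br)+D(2-\br)+\eta)/\sigma^2)$ with probability tending to one. For small $\eta$ we conclude by \eqref{eqn:lower}.
\end{proof}

\section{Break at an inflection point}\label{sec:inflection}

\begin{proof}[ of Theorem~\ref{thm:inflection}]
Changing $U$ outside $[d-(d-1)\br,\br]$ does not affect $(\tau,J)$. We may therefore assume that $U''$ is Lipschitz and that $U''(x)\asymp\min\{|x-\br|,1\}$ on $\R$. We apply Proposition~\ref{prop:criterion} with $q_0=1$ and the constant profile $f=\eps\omega$, for which $v=\eps\one/d$. Put
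\[
u:=\delta^{3/2}/\sigma,\qquad N:=\sigma^{4/3}/\eps,\qquad\beta_\ast:=\tfrac12\min\{\ln N,\beta(1)\},
\]
and define $T$ by $\beta(q_T)=\beta_\ast$. Now
\begin{equation}\label{eqn:orders2}
F\asymp\delta^2,\qquad\beta\asymp u^2,\qquad-\beta'\asymp\beta/\delta,\qquad\lambda\asymp\delta ue^{-\beta},\qquad\frac\sigma\eps K\asymp N\beta^{1/6},
\end{equation}
and the exponent in \eqref{eqn:rates} is $O(\beta^{1/3}/N)$. With \eqref{eqn:substitution} this gives (C4). For $t<T$ we have $u\to\infty$, and so $\delta\ge\sigma^{2/3}$.

{\it Step 1: Rescaling.} Fix $t<T$ and substitute $y=\br\one+\delta z$. Then $\mu$ takes the form \eqref{eqn:mu} with average length $-1$, break distance $0$, and
\[
\hat U(x):=\frac{U(\br+\delta x)-U(\br)-U'(\br)\delta x}{\delta^3},\qquad\hat\sigma:=\frac1u,\qquad\hat f:=\frac f{\delta^2}.
\]
We mark rescaled quantities by a hat. The functions $\hat U''$ are uniformly Lipschitz, and $c\min\{|x|,1\}\le\hat U''(x)\le C|x|$. Further, $|\hat f|/\hat\sigma\le C\eps/(\sigma\sqrt\delta)\le C/N\to0$ and $\hat F\asymp1=\hat\sigma u$. The functions $g_i$ are unchanged, while $\EE$, $\lambda_i^\circ$ and $\lambda_i$ all equal $\delta$ times their rescaled versions. Hence (C2) is invariant under the substitution.

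{\it Step 2: Laplace's method.} For $a\in[-3,-1]$, the function $\hat U(x)-\hat U(a)-\hat U'(a)(x-a)$ is at least $c(x-a)^2$, and it equals $\frac12\hat U''(a)(x-a)^2+O(|x-a|^3)$. Given $z_i=x$ with $|x|\le\frac12$, the other coordinates have average $p_x:=-(d+x)/(d-1)\in[-3,-1]$. Laplace's method with dominated convergence gives, uniformly in $t<T$ and $|x|\le\frac12$,
\begin{equation}\label{eqn:laplace}
\hat\rho_i(x)\sim\sqrt{\frac{d\,\hat U''(-1)}{(d-1)\pi\hat\sigma^2}}\ \Big(\frac{\hat U''(-1)}{\hat U''(p_x)}\Big)^{(d-2)/2}e^{-2\Phi_i(x)/\hat\sigma^2},
\end{equation}
where $\Phi_i(x):=\hat U(x)+(d-1)\hat U(p_x)-d\,\hat U(-1)-\frac d{d-1}\hat f_i(x+1)$. It also gives
\begin{equation}\label{eqn:fourth}
\mu\big(|z+\one|^4\big)\le C\hat\sigma^4,\qquad\mu\big(|z_j-p_0|^4\mid z_i=0\big)\le C\hat\sigma^4\quad(j\ne i).
\end{equation}
At $x=0$, formula \eqref{eqn:laplace} says that $\lambda_i^\circ\sim\lambda_i$.

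{\it Step 3: The hypotheses of Lemma~\ref{lem:flux}.} We have $\Phi_i'(0)=\hat F+o(\hat\sigma)$, and $\Phi_i''\ge c$ on $[-\frac12,\frac12]$. So for $|s|\le\frac12$,
\[
\ln\big(\hat\rho_i(-s)/\hat\rho_i(0)\big)-\hat\theta s\le C+|s|/\hat\sigma-cs^2/\hat\sigma^2 .
\]
The left hand side vanishes at $s=0$ and is concave on $\R$, because marginals of log-concave measures are log-concave. This gives (a) for all $s$.

By (E) and Strassen's theorem, the laws of $(z_j)_{j\ne i}$ given $z_i=0$ and given $z_i=-s$ can be coupled so that every coordinate increases. Each increase is at most $s$. With \eqref{eqn:fourth} and $\hat U''(x)\le C|x|$ we get $\mu(\hat\Xi_i^2\mid z_i=-s)\le C(\hat\sigma^2+s^2+s^4)$, which implies (b).

For (c) take $I_i=\{1,\ldots,d\}$, so that $h_i=\mu(h)$. Let $\Theta$ be smooth and compactly supported, with $\Theta''=1$ on $[-1,1]$. For a small constant $\eta>0$, the potential $U(x)+\eta\sigma^2\Theta((x-\br)/\sigma^{2/3})$ has second derivative at least $c\sigma^{2/3}$. Its measure \eqref{eqn:mu} differs from $\mu$ by a factor bounded above and below. Hence (BE) and the Holley--Stroock perturbation argument \cite{BGL} give
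\begin{equation}\label{eqn:poincare2}
\var_\mu h\le C\sigma^{-2/3}\EE(h)=Cu^{2/3}\hat\EE(h).
\end{equation}

{\it Step 4: Conditions (C1)--(C3).} In the original variables, \eqref{eqn:gbounds} holds with $\sigma/\sqrt\delta$ in place of $\sigma$. Again $|\dot\theta|\le C\theta\eps/\delta$. So \eqref{eqn:Dg} and \eqref{eqn:orders2} give
\[
\mu(|D_tg_i|)\le C\eps\lambda_i/(\sigma\sqrt\delta)\le C\lambda_i/N,\qquad\mu(g_i)\le C\lambda_i/(\delta u)\le Ce^{-\beta/2}.
\]
This proves (C3), and with Lemma~\ref{lem:flux} also (C2). Differentiating \eqref{eqn:mu}, we find
\[
\frac{\dd}{\dd t}\mu_t(\phi)=\mu_t(D_t\phi)-\frac{2\eps}{\sigma^2d}\cov_{\mu_t}\Big(\phi,\sum_jU'(y_j)\Big).
\]
On $\Sigma_t$ we have $|\sum_jU'(y_j)-dU'(q)|\le C|y-q\one|^2$. By \eqref{eqn:fourth}, the $L^2(\mu)$ norm of this quantity is at most $C\sigma^2/\delta$. By \eqref{eqn:poincare2} we may take $r_t=C\eps\sigma^{-1/3}/\delta$, and then
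\[
\int_0^Tr_t^2\,\dd t\le\frac{C\eps\,\sigma^{-2/3}}{\br-q_T}\le\frac CN\to0 .
\]
So \eqref{eqn:main} holds for the initial law $\mu_0$.

{\it Step 5: Conclusion.} Let $\widetilde U$ satisfy Assumption G and agree with $U$ near $1$, and let $T_0=C_0d^2\ln(d/\sigma)$. Apply \eqref{eqn:moment} to $\widetilde U$. It shows that, with probability tending to one, the chains started from $\one$ and from $\mu_0$ stay in the region where $U=\widetilde U$ up to time $T_0+1$. Step 3 of the proof of Theorem~\ref{thm:main} therefore applies, and \eqref{eqn:main} holds for \eqref{eqn:model}.

Now \eqref{eqn:joint} follows as before. By \eqref{eqn:substitution} and \eqref{eqn:orders2}, the relevant window is again $\beta\sim\bar\beta$. On it, the exponent in \eqref{eqn:rates} tends to zero, since $\bar\beta\le\ln N$. Also $K(q_t)\sim K(\bar q)$ there, since $K(q)/\sqrt{\br-q}$ extends to a positive continuous function on $[1,\br]$. This proves \eqref{eqn:positions} and \eqref{eqn:time}.

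If $\sigma^2|\ln\eps|\to0$, the term $e^{-\beta(1)}$ in \eqref{eqn:time} is negligible, which gives the Gumbel law. Formula \eqref{eqn:inflection} follows from $\beta(q_\tau)/\bar\beta\to1$ and \eqref{eqn:taylor} with $\uu=0$. Finally, by Theorem~\ref{thm:main} and \eqref{eqn:lower} for $\widetilde U$, the unpulled chain stays in any given neighbourhood of $\one$ for a time $e^{c/\sigma^2}\gg t_\ast$. By \eqref{eqn:order}, the pulled chain lies above it. So in this case the values of $U$ to the left of a neighbourhood of $1$ play no role.
\end{proof}

\section{Fast and critical pulling}\label{sec:fast}

\begin{proof}[ of Theorem~\ref{thm:fast}]
Suppose first that Assumption G holds, and put $z_t:=(Y_t-q_t\one)/\eps$. By \eqref{eqn:moment}, $\E\sup_{[t,t+1]}|z|^2\le C$ for all $t$. For fixed $R,\eta>0$, the probability that $|Y_t-q_t\one|>\eta$ for some $t\le t_\ast+R$ is thus $O(\eps^2t_\ast)=o(1)$. Hence the general case reduces to this one.

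Link $i$ has length at least $\br$ at time $t_\ast+s$ exactly when $z^i_{t_\ast+s}+s/d\ge0$. Consequently $\P(\tau<t_\ast-R)\le C\sum_{n\ge R-1}n^{-2}$, which is small for large $R$. Further,
\[
\dd z=\big(e_d-\one/d-L\diag(a_t)z\big)\dd t+\frac\sigma\eps\,G\,\dd B,\qquad|a^i_t-\uu|\le C\eps\big(|t-t_\ast|+|z_t|\big).
\]
The stationary solution of the same equation with $a_t^i$ replaced by $\uu$ is $\bar z=\omega/\uu+(\sigma/\eps)V$. The difference solves
\[
\frac{\dd}{\dd t}(z-\bar z)=-\uu L(z-\bar z)-L\diag(a_t-\uu\one)z ,
\]
and $L$ is positive definite on $\{\sum_iz_i=0\}$. By the variation of constants formula and the moment bound, $\sup_{|s|\le R}|z_{t_\ast+s}-\bar z_{t_\ast+s}|\to0$ in probability. The limit process crosses each barrier immediately after reaching it, so the passage times converge jointly.

For $\varrho=0$, the smallest time is $\vartheta^d$, because $\omega_i$ is strictly increasing. Let $\varrho>0$. For $d\ge3$, ties have probability zero because a non-degenerate planar Brownian motion does not hit points. For $d=2$, a tie can only occur at $s=0$ and for one value of $V_0$. So $J\tod J_\varrho$.

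Write $P_i(\omega)$ for $\P(J_\varrho=i)$ as a function of the offsets $\omega$. By stationarity, it does not change when a constant is added to all offsets. It does not increase when the offsets of the other links increase. With the reflection symmetry of $V$ we get
\[
P_d(\omega)\ge P_d(0)=P_1(0)\ge P_1(\omega).
\]
The first inequality is strict. Indeed, by the support theorem there is an event of positive probability on which link $d$ crosses first for the offsets $\omega-\omega_d\one$, while link $1$ crosses before it for zero offsets.
\end{proof}

\section{Auxiliary technical results}\label{sec:technical}

\subsection{Proof of Lemma~\ref{lem:flux}}\label{sec:flux}

Note that $\theta\sigma\asymp u$ and $\lambda_i^\circ\asymp\sigma u\,\rho_i(\br)\asymp\sigma^2\theta\rho_i(\br)$.

{\it Step 1: Reduction to single links.} Integrating (a) gives the first two bounds in \eqref{eqn:gbounds}, and also $\mu(g_i^2)\le C\rho_i(\br)/\theta$. Since $\|L\|\le4$ and $|\partial_i\varphi_A|\le\theta g_i$,
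\[
\EE(\varphi_A)\le2\sigma^2\theta^2\sum_{i\in A}\mu(g_i^2)\le C\Lambda_A^\circ .
\]
Let $\tilde\varphi:=\varphi_A+\sum_{i\in A}g_i$. For $i\in A$ we have $|\partial_i\tilde\varphi|\le\theta g_i\min\{1,\sum_{j\ne i}g_j\}$. By (E), $\mu(g_j\mid y_i=x)$ is non-increasing in $x$ for $j\neq i$, while $g_i^2$ is non-decreasing in $y_i$. Hence $\mu(g_i^2g_j)\le\mu(g_i^2)\mu(g_j)$, and $\EE(\tilde\varphi)\le C\Lambda_A^\circ\sum_j\mu(g_j)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eqn:single}
\Big|\EE(h,\varphi_A)+\sum_{i\in A}\EE(h,g_i)\Big|\le C\sqrt{\iota\,\Lambda_A^\circ\,\EE(h)} .
\end{equation}

{\it Step 2: Integration by parts.} On $\{y_i<\br\}$ we have $\LL g_i=\theta g_i\Xi_i$, and at $y_i=\br$ the derivative of $g_i$ jumps by $-\theta$. With $\Gamma_i:=\theta g_i\Xi_i1_{\{y_i<\br\}}$, this gives
\begin{equation}\label{eqn:ibp}
-\EE(h,g_i)=\mu(h\Gamma_i)-\lambda_i^\circ\nu_i(h).
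\end{equation}
The left hand side vanishes if $h$ depends only on coordinates outside $I_i$, because $I_i$ contains $i$ and its neighbours. By approximation, $\mu(h\Gamma_i)=\lambda_i^\circ\nu_i(h)$ for all bounded measurable functions of those coordinates. So by (c),
\begin{equation}\label{eqn:block}
\mu(h_i\Gamma_i)=\lambda_i^\circ\nu_i(h_i)=\lambda_i^\circ\big(\mu(h)+O(u^{-1/2})\big).
\end{equation}

{\it Step 3: The remainder.} We estimate $\Gamma_i$ in $L^1$ close to the boundary and in $L^2$ further inside. Put $s_0:=\sqrt u/\theta$. By (a) and (b),
\begin{align*}
\mu\big(|\Gamma_i|;\,y_i>\br-s_0\big)&\le C\theta\sigma\rho_i(\br)\int_0^{s_0}(1+s/\sigma)^2e^{-s/\sigma}\dd s\le Cu^{-1/2}\lambda_i^\circ,\\
\mu\big(\Gamma_i^2;\,y_i\le\br-s_0\big)&\le C\theta^2\sigma^2\rho_i(\br)\int_{s_0}^\infty e^{-\theta s}(1+s/\sigma)^4e^{-s/\sigma}\dd s\le Ce^{-\sqrt u}\lambda_i^\circ .
\end{align*}
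Using $|h-h_i|\le1$ on the first set, and the Cauchy--Schwarz inequality and (c) on the second, we get
\[
\sum_{i\in A}\big|\mu((h-h_i)\Gamma_i)\big|\le Cu^{-1/2}\Lambda_A^\circ+C\sqrt{u^9e^{-\sqrt u}\Lambda_A^\circ\EE(h)} .
\]
Since $u^9e^{-\sqrt u}\le C/u$, this and \eqref{eqn:single}--\eqref{eqn:block} give \eqref{eqn:flux}.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:profile}}\label{sec:profile}

For $\eps=0$ take $f=0$. Now let $\eps>0$.

{\it Step 1: One link.} For $a\in\R$, let $\psi_a$ be the probability density proportional to $\exp(-2(U(x)-ax)/\sigma^2)$, and let $M(a)$ be its mean. Let $Z^x$ solve $\dd Z=(a-U'(Z))\dd t+\sigma\dd B$ with $Z_0=x$. Then $\partial_xZ_t^x=\exp(-\int_0^tU''(Z_s^x)\dd s)$. The function $x\mapsto\int_0^\infty(\E Z_t^x-M(a))\dd t$ solves the Poisson equation for this diffusion. In terms of its derivative
\[
w_a(x)=\int_0^\infty\E\exp\Big(-\int_0^tU''(Z^x_s)\,\dd s\Big)\dd t,
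\]
that equation reads
\begin{equation}\label{eqn:stein}
(w_a\psi_a)'=-\frac2{\sigma^2}\big(x-M(a)\big)\psi_a=-\partial_a\psi_a .
\end{equation}
The formula for $w_a$ shows that $1/\kappa_+\le w_a\le1/\kappa_-$ and $|w_a'|\le\|U'''\|_\infty/\kappa_-^2$. Integration by parts in \eqref{eqn:stein} gives
\[
M'=\int w_a\psi_a\in\Big[\frac1{\kappa_+},\frac1{\kappa_-}\Big],\qquad
M''=\frac4{\sigma^4}\int(x-M)^3\psi_a=2\int w_aw_a'\psi_a=O(1).
\]

{\it Step 2: The profile.} Let $f$ solve the discrete hydrodynamic equation
\begin{equation}\label{eqn:hydro}
\frac{\dd}{\dd t}M(f_i)=(\eps e_d-Lf)_i=v_i,\qquad f(0)=\eps\omega+a_0\one,
\end{equation}
where $a_0$ is chosen so that $\sum_iM(f_i(0))=dq_0$. In the variables $M(f_i)$ the system is globally Lipschitz, and $\sum_iM(f_i)=dq_t$ for all $t$. Differentiating once more gives $M'(f_i)\ddot f_i=-(L\dot f)_i-M''(f_i)\dot f_i^2$. So $Q:=\dot f\cdot L\dot f$ satisfies
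\[
\dot Q\le-c|L\dot f|^2+Cd\|\dot f\|_\infty^4\le-cd^{-2}Q+Cd\|\dot f\|_\infty^4 .
\]
Initially $\dot f_i=\eps/(dM'(f_i))$ and $|f_{i+1}-f_i|\le\eps$. Thus $\|\dot f(0)\|_\infty\le\kappa_+\eps/d$ and $Q(0)\le C\eps^4/d$.

As long as $\|\dot f\|_\infty\le2\kappa_+\eps/d$, we therefore have $Q\le C\eps^4/d$ and $\osc\dot f\le\sqrt{dQ}\le C\eps^2$. Since $\sum_iM'(f_i)\dot f_i=\eps$, a weighted average of the $\dot f_i$ lies in $[0,\kappa_+\eps/d]$. Hence $\|\dot f\|_\infty\le\kappa_+\eps/d+C\eps^2$, which is less than $2\kappa_+\eps/d$ because $\eps d\to0$. By continuity, these bounds hold for all $t$.

Every $z\in\R^d$ satisfies $\osc z\le d\sum_i|(Lz)_i|$. From $Lf=\eps e_d-v$ we first get $\osc f\le C\eps d$. Then $v_i=M'(f_i)\dot f_i$ gives $\osc v\le C\eps^2$, that is, $v_i=\eps/d+O(\eps^2)$. Finally, $L(f-\eps\omega)=\eps\one/d-v$ gives the second part of \eqref{eqn:profile}.

{\it Step 3: A moment bound.} The measure $\mu_t$ is the product measure $\Pi:=\bigotimes_i\psi_{f_i}$ conditioned on $\sum_iy_i=dq_t$, and $dq_t$ is the mean of this sum under $\Pi$. Let $\gamma(y)=\sum_i\gamma_i(y_i)$, where each $\gamma_i$ is $1$-Lipschitz and centred under $\psi_{f_i}$. We claim that
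\begin{equation}\label{eqn:sums}
\|\gamma\|_{L^4(\mu)}\le C\sigma\sqrt d .
\end{equation}
By (E), applied to $\sum_iy_i\pm\gamma(y)$, the function $S\mapsto\Pi(\gamma\mid\sum_iy_i=S)$ is $1$-Lipschitz. Its $\Pi$-average is zero, so $|\mu(\gamma)|\le\Pi(|\sum_iy_i-dq_t|)\le C\sigma\sqrt d$. Since $\gamma$ is $\sqrt d$-Lipschitz, (BE) gives \eqref{eqn:sums}.

{\it Step 4: Transport.} Put
\[
b_i(y_i):=\dot f_iw_{f_i}(y_i)-v_i,\qquad S:=\sum_ib_i,\qquad\zeta:=b-\frac Sd\,\one .
\]
By Step 1 and \eqref{eqn:hydro}, $b_i$ is centred under $\psi_{f_i}$, and $|b_i'|\le C\eps/d$. By \eqref{eqn:stein}, the density of $\Pi$ satisfies
\[
D_t\Pi=-\dive(b\,\Pi)=-\dive(\zeta\,\Pi)+\RR\,\Pi,\qquad
\RR:=-\frac1d\sum_ib_i'+\frac{2S}{\sigma^2d}\sum_i\big(U'(y_i)-f_i\big).
\]
The field $\zeta$ is everywhere tangent to the hyperplanes $\Sigma_t$, and these move by translation with velocity $v$. Integrating by parts on $\Sigma_t$ and normalizing, we obtain
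\[
\frac{\dd}{\dd t}\mu_t(\phi)=\mu_t(D_t\phi)+\mu_t(\zeta\cdot\nabla\phi)+\cov_{\mu_t}(\phi,\RR).
\]
By \eqref{eqn:sums}, each partial sum $\zeta_1+\dots+\zeta_j$ has $L^2(\mu)$ norm at most $C\sigma\eps/\sqrt d$. Summation by parts and the Cauchy--Schwarz inequality give $|\mu(\zeta\cdot\nabla\phi)|\le C\eps\,\EE(\phi)^{1/2}$.

The functions $U'(y_i)-f_i$ are also Lipschitz and centred. So \eqref{eqn:sums} gives $\|\RR\|_{L^2(\mu)}\le C\eps/d$. By \eqref{eqn:poincare} with $\ell=d$, we conclude that $|\cov(\phi,\RR)|\le C\eps\,\EE(\phi)^{1/2}$.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:marginals}}\label{sec:marginals}

By \eqref{eqn:profile} and \eqref{eqn:regime}, $\osc f=o(\sigma)$ and $\osc(f-\eps\omega)=o(\sigma^2)$.

{\it Step 1: A conditioned chain.} Let $m$ be the measure \eqref{eqn:mu} for any $n\ge1$ of the links, conditioned on their average being $a\in\R$. Integration by parts along $e_j-e_k$ shows that $m(U'(y_j))-f_j$ does not depend on $j$. By (BE), $|m(U'(y_j))-U'(m(y_j))|\le C\sigma$. Hence the means $m(y_j)$ differ from each other, and so from $a$, by at most $C\sigma$. By (BE) again,
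\begin{equation}\label{eqn:conc}
m(|y_j-a|>r\sigma)\le Ce^{-cr^2}.
\end{equation}
For $n=d$ this is the concentration bound of the lemma. Integration by parts with the tangential field $y-a\one$, whose divergence is $n-1$, gives
\[
\frac{\sigma^2}2(n-1)=\sum_jm\big((y_j-a)(U'(y_j)-f_j)\big)=U''(a)\sum_jm\big((y_j-a)^2\big)+o(n\sigma^2).
\]
Here we used $\sum_j(y_j-a)=0$, $\osc f=o(\sigma)$ and \eqref{eqn:conc}. Now expand $U'$ to second order around $a$. The linear terms sum to zero and $U'''$ is uniformly continuous. Thus, uniformly in $n$ and $a$,
\begin{equation}\label{eqn:meanforce}
\frac1n\sum_jm\big(U'(y_j)\big)=U'(a)+\frac{\sigma^2}4\,\frac{n-1}n\,\frac{U'''(a)}{U''(a)}+o(\sigma^2).
\end{equation}

{\it Step 2: The marginal density.} Given $y_i=x$, the other links have average $p_x:=(dq-x)/(d-1)$. Differentiate $\rho_i$ by shifting all of them equally. This gives
\[
-\frac{\sigma^2}2(\ln\rho_i)'(x)=U'(x)-f_i-\frac1{d-1}\sum_{j\ne i}\mu\big(U'(y_j)-f_j\mid y_i=x\big).
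\]
By \eqref{eqn:meanforce} with $n=d-1$ and by \eqref{eqn:profile}, uniformly in $x\in\R$,
\begin{equation}\label{eqn:logder}
-\frac{\sigma^2}2(\ln\rho_i)'(x)=U'(x)-U'(p_x)-\frac{\eps d\,\omega_i}{d-1}-\frac{\sigma^2(d-2)}{4(d-1)}\,\frac{U'''(p_x)}{U''(p_x)}+o(\sigma^2).
\end{equation}
We have $p_q=q$ and $p_\br=p$. Integration over $[q,\br]$ yields
\[
\frac{\rho_i(\br)}{\rho_i(q)}\sim e^{-\beta(q)}\exp\Big(\frac{2\eps d\,\omega_i\delta}{(d-1)\sigma^2}\Big)\Big(\frac{U''(q)}{U''(p)}\Big)^{(d-2)/2}.
\]
The right hand side of \eqref{eqn:logder} equals $U'(x)-U'(p_x)+o(\sigma)$. Hence $\rho_i(q+\sigma z)/\rho_i(q)$ is bounded by $e^{|z|-\kappa_-z^2}$, and for bounded $z$ it equals $\exp(-\frac d{d-1}U''(q)z^2)+o(1)$. Since $\rho_i$ has integral one,
\[
\rho_i(q)\sim\sqrt{\frac{d\,U''(q)}{(d-1)\pi\sigma^2}} .
\]
Together these two formulas give $\lambda_i^\circ\sim\lambda_i$.

{\it Step 3: Conditions (a) and (b).} The function $U'(x)-U'(p_x)$ equals $F$ at $x=\br$, and its derivative is at least $\kappa_-$. So \eqref{eqn:logder} gives
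\[
\ln\frac{\rho_i(\br-s)}{\rho_i(\br)}\le\theta s+\frac{|s|}\sigma-\frac{\kappa_-s^2}{\sigma^2}\le\theta s-\frac{|s|}\sigma+C,
\]
which is (a). Next, summing over the neighbours $j$ of $i$,
\[
\Xi_i=\sum_{j:\,|j-i|=1}\big(U'(\br)-U'(y_i)+U'(y_j)-U'(p)+f_i-f_j\big).
\]
Since $|p_{\br-s}-p|\le s$, \eqref{eqn:conc} gives $\mu(\Xi_i^2\mid y_i=\br-s)\le C(\sigma^2+s^2)$, which implies (b).

{\it Step 4: Condition (c).} Let $I_i$ be an interval of $\ell:=\min\{d,\lceil u^3\rceil\}$ indices containing $i$ and its neighbours. Each pair $\{j,j+1\}$ lies in at most $2\ell$ of these intervals. So \eqref{eqn:poincare} gives
\[
\sum_i\mu\big((h-h_i)^2\big)\le C\ell^3\EE(h)\le Cu^9\EE(h).
\]
If $\ell=d$, then $h_i=\mu(h)$ and nothing remains to be shown. Otherwise, we compensate a change of $y_i$ by an equal shift of the other $\ell-1$ links in $I_i$. This leaves $h_i$ unchanged, so
\[
\frac{\dd}{\dd x}\mu(h_i\mid y_i=x)=\frac2{\sigma^2(\ell-1)}\cov\Big(h_i,\sum_{j\in I_i\setminus\{i\}}U'(y_j)\,\Big|\,y_i=x\Big).
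\]
By (BE), the sum has conditional variance at most $C\sigma^2\ell$. Hence the derivative is at most $C/(\sigma\sqrt\ell)$ in modulus. Averaging over $x$ with density $\rho_i$, we obtain
\[
|\nu_i(h_i)-\mu(h)|\le\frac{C\,\mu(|\br-y_i|)}{\sigma\sqrt\ell}\le\frac{Cu}{\sqrt\ell}\le Cu^{-1/2}.
\]
This completes the proof.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{AB} M.~Allman and V.~Betz. Breaking the chain. {\it Stochastic Process. Appl.} 119 (2009), 2645--2659.

\bibitem{ABH} M.~Allman, V.~Betz and M.~Hairer. A chain of interacting particles under strain. {\it Stochastic Process. Appl.} 121 (2011), 2014--2042.

\bibitem{ATW} M.~Arnaudon, A.~Thalmaier and F.-Y.~Wang. Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below. {\it Bull. Sci. Math.} 130 (2006), 223--233.

\bibitem{ABL1} F.~Aurzada, V.~Betz and M.~Lifshits. Breaking a chain of interacting Brownian particles. {\it Ann. Appl. Probab.} 31 (2021), 2585--2611.

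\bibitem{ABL2} F.~Aurzada, V.~Betz and M.~Lifshits. Breaking a chain of interacting Brownian particles: a Gumbel limit theorem. {\it Theory Probab. Appl.} 66 (2021).

\bibitem{ABL3} F.~Aurzada, V.~Betz and M.~Lifshits. Universal break law for chains of Brownian particles with nearest neighbour interaction. arXiv:2010.07706.

\bibitem{ABL4} F.~Aurzada, V.~Betz and M.~Lifshits. Scaling limit of stretched Brownian chains. arXiv:2305.03541.

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. {\it Analysis and Geometry of Markov Diffusion Operators.} Springer, 2014.

\bibitem{Ber} N.~Berglund. An Eyring--Kramers law for slowly oscillating bistable diffusions. arXiv:2007.08443.

\bibitem{Day} M.~V.~Day. On the exponential exit law in the small parameter exit problem. {\it Stochastics} 8 (1983), 297--323.

\bibitem{DLLN} G.~Di Ges\`u, T.~Leli\`evre, D.~Le Peutrec and B.~Nectoux. The exit from a metastable state: concentration of the exit point distribution on the low energy saddle points, part 1. {\it J. Math. Pures Appl.} 138 (2020).

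\bibitem{Efr} B.~Efron. Increasing properties of P\'olya frequency functions. {\it Ann. Math. Statist.} 36 (1965), 272--279.

\bibitem{ER} E.~Evans and K.~Ritchie. Dynamic strength of molecular adhesion bonds. {\it Biophys. J.} 72 (1997), 1541--1555.

\bibitem{FS} S.~Fugmann and I.~M.~Sokolov. Non-monotonic dependence of the rupture force in polymer chains on their lengths. arXiv:0902.1424.

\bibitem{JM} M.~Jara and O.~Menezes. Non-equilibrium fluctuations of interacting particle systems. arXiv:1810.09526.

\bibitem{Lee} C.~F.~Lee. Thermal breakage of a discrete one-dimensional string. {\it Phys. Rev. E} 80 (2009), 031134.

\bibitem{MS} B.~J.~Matkowsky and Z.~Schuss. The exit problem for randomly perturbed dynamical systems. {\it SIAM J. Appl. Math.} 33 (1977), 365--382.

\bibitem{Nec} B.~Nectoux. Sharp estimate of the mean exit time of a bounded domain in the zero white noise limit. arXiv:1710.07510.

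\bibitem{Yau} H.-T.~Yau. Relative entropy and hydrodynamics of Ginzburg--Landau models. {\it Lett. Math. Phys.} 22 (1991), 63--80.

\end{thebibliography}

\end{document}
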